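\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

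\title{Chains of degenerations and spherical roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Avdeev's theorem that partitions the spherical roots of a spherical subgroup sharing a Levi subgroup with an ambient parabolic subgroup. The degenerations that define the parts may be performed in any order, and their outcome does not depend on the order. This confirms a conjecture of Avdeev. We also justify the recursive step of his base algorithm without the classification of spherical modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex algebraic group with a Borel subgroup~$B$. One calls a closed subgroup $H\subset G$ \textit{spherical} when $B$ has a dense orbit in $G/H$. Two basic invariants of $G/H$ are its weight lattice $\Lambda(H)$ and its set of spherical roots $\Sigma(H)$. The lattice can be found by a method of Panyushev~\cite{Pa}. The spherical roots are harder to obtain from~$H$. They were determined in~\cite{BP15} for reductive $H$ and in~\cite{Av15} for $H\subset B$; see~\cite{Pez} for recent general information.

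In~\cite{Av24}, Avdeev treats subgroups $H=K\ltimes H_u$ of a parabolic subgroup $P=L\ltimes P_u$ such that $L'\subset K\subset L$ and $H_u\subset P_u$. He degenerates the Lie algebra $\fh$ along one-parameter subgroups so that one spherical root is lost at a time. His main result \cite[Theorem~6.13]{Av24} concerns the case $K=L$. Group the simple summands of the $L$-module $\fu=(\fp_u/\fh_u)^*$ into as many parts $\fu^1,\ldots,\fu^p$ as possible, so that no simple factor of $L'$ acts nontrivially on two parts. A certain sequence of degenerations removes all the parts except $\fu^i$ and produces a subgroup~$H_i$. The theorem states that
\begin{equation}\label{eq_main}
\Sigma(H)=\Sigma(H_1)\sqcup\ldots\sqcup\Sigma(H_p).
\end{equation}
The computation of the sets that can occur on the right was completed in~\cite{Av26}.

The only proof of~\eqref{eq_main} known to us is the original one. It invokes Losev's theorem~\cite{Lo} that Demazure embeddings are wonderful. It then controls the spherical roots of the module $\fu^*$ by means of tail cones and localization, and follows the highest weights modulo these roots through two algorithms, each with its own restriction on the order of the steps. It ends with an analysis of signs and cases, which shows that the lattices $\Lambda(H_i)$ meet pairwise in zero.

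Our proof needs none of these steps. We order the simple summands of $\fu$ so that every initial segment corresponds to a subgroup between $H$ and~$P$. The key observation (Lemma~\ref{lem_key}) is that this flag of subgroups survives every degeneration. Consequently, a weight of $\fu$ can be displaced only by weights of the same or earlier summands. Induction along the flag gives
\[
\Lambda(H)=\Lambda(H_1)\oplus\ldots\oplus\Lambda(H_p),
\]
and \eqref{eq_main} follows by counting. In place of Losev's theorem we use the standard description of an orbit of codimension one in a normal embedding. The argument puts no restriction on the order of the degenerations. It also shows that $H_i$ is independent of all choices, as conjectured in \cite[Remark~6.11]{Av24}.

The degenerations and their description by root strings are due to Avdeev. We prove the properties we need, so that no result of~\cite{Av24} is assumed.

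The general facts we quote are stated in~\S\,\ref{sec_prelim}. One degeneration is studied in~\S\,\ref{sec_add}, and \eqref{eq_main} is proved in~\S\,\ref{sec_chains}. In~\S\,\ref{sec_base}, which is not needed for~\eqref{eq_main}, we justify the recursive step of the slower algorithm of~\cite{Av24} for arbitrary~$K$. We do not revisit the structure theory of \cite[\S\,4]{Av24} or the tables of terminal cases. An example is given in~\S\,\ref{sec_ex}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation and conventions}

The ground field is $\CC$. Gothic letters denote Lie algebras. For an algebraic group $K$, we write $K^0$, $K'$, $K_u$ for its identity component, derived subgroup, and unipotent radical. In addition:

$T\subset B$ is a maximal torus, with character lattice $\mathfrak X(T)$;

$B^-\supset T$ is the Borel subgroup opposite to $B$;

$\Delta\supset\Delta^+\supset\Pi$ are the sets of all, positive, and simple roots;

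$\fg_\alpha=\CC e_\alpha$ is a root space, and $\fg_A=\bigoplus_{\alpha\in A}\fg_\alpha$ for $A\subset\Delta$;

$V^\perp$ is the orthogonal complement of $V\subset\fg$ for the Killing form;

$\mathrm S(V)=\bigoplus_k\mathrm S^k(V)$ is the symmetric algebra of $V$.

Throughout, $P\supset B^-$ is a parabolic subgroup and $L\supset T$ is its Levi subgroup, with root system $\Delta_L$ and simple roots $\Pi_L\subset\Pi$. The \textit{level} of a root is the sum of its coefficients at $\Pi\setminus\Pi_L$. Thus the roots of $\mathfrak l$ have level zero, and those of $\fp_u$ have negative level.

Limits of subspaces are taken in a Grassmannian. The limit along a one-parameter subgroup exists by completeness and is stable under that subgroup. Limits of subalgebras are subalgebras, and limits commute with~$\perp$.

\subsection{Generalities on spherical varieties}

Let $X$ be a spherical variety, that is, a normal irreducible $G$-variety with a dense $B$-orbit. The weights of the $B$-eigenvectors in $\CC(X)$ form the lattice $\Lambda(X)$. The $G$-invariant valuations of $\CC(X)$ form a cone of linear functions on $\QQ\Lambda(X)$. By~\cite{Br90}, this cone is given by inequalities $v(\sigma)\le0$, where $\sigma$ runs over a linearly independent set $\Sigma(X)$ of primitive elements of $\Lambda(X)$, the \textit{spherical roots}. For $X=G/H$ we write $\Lambda(H)$ and $\Sigma(H)$. We use three standard facts.

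\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F1}
(\cite[\S\,5]{BrP}.) If $H$ is spherical and $N_G(H)/H$ is finite, then $\Sigma(H)$ is a basis of $\QQ\Lambda(H)$. Replacing a spherical subgroup by its identity component changes neither $\QQ\Lambda$ nor the cone $\QQ_{\ge0}\Sigma$.

\item\label{F2}
(\cite[\S\,3]{BrP}; see also \cite[Theorem~1.1]{GH}.) Let $O\subset X$ be a $G$-orbit of codimension one, with valuation $v$. Then $O$ is spherical, $\QQ\Lambda(O)$ is the hyperplane $\Ker v\subset\QQ\Lambda(X)$, and $\QQ_{\ge0}\Sigma(O)=\QQ_{\ge0}\Sigma(X)\cap\Ker v$.

\item\label{F3}
(\cite[Proposition~I.1]{Br87}, \cite[Theorem~1.2]{Pa}, \cite[Theorem~2]{VK}.) Let $H=K\ltimes H_u$ be connected, with $L'\subset K\subset L$ and $H_u\subset P_u$, and put $\fu=(\fp_u/\fh_u)^*$. Then $H$ is spherical if and only if $\fu^*$ is a spherical $K$-variety, or equivalently $\mathrm S(\fu)$ is a multiplicity-free $K$-module. In this case the highest weights of $\mathrm S(\fu)$ generate the weight lattice of $\fu^*$, and $\Lambda(H)$ is the preimage of that lattice in $\mathfrak X(T)$.
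\end{enumerate}

The normalization used in the next proof goes back to~\cite{Br90}.

\begin{proposition}\label{prop_boundary}
Let $H=N_G(\fh)^0$ be spherical, let $\fh_\infty$ lie in the closure $Y$ of the orbit $G\fh$ in the Grassmannian, and put $N=N_G(\fh_\infty)^0$. Suppose that $\dim N=\dim H+1$. Then $N$ is spherical, $\QQ\Lambda(N)$ is a hyperplane in $\QQ\Lambda(H)$, and $\Sigma(N)$ coincides with $\Sigma(H)\cap\QQ\Lambda(N)$ up to positive factors.
\end{proposition}

\begin{proof}
The map $G/H\to G\fh$ is finite. Hence the normalization $X$ of $Y$ in the field $\CC(G/H)$ is a spherical variety with open orbit $G/H$, finite over~$Y$. An orbit $O\subset X$ lying over $G\fh_\infty$ has codimension one, and $N$ is the identity component of a stabilizer in~$O$. Now apply \ref{F2} and~\ref{F1}, noting that $v\le0$ on $\Sigma(H)$.
\end{proof}

\subsection{Cascades of spherical modules}\label{ss_cascades}

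Let $A\subset\Delta^+\setminus\Delta_L$ be such that $\fg_A$ is $L$-stable. The weight sets of the simple summands of $\fg_A$ partition $A$ into \textit{blocks}. The level is constant on each block. By a \textit{highest weight of $A$} we mean the highest weight of one of these summands.

Given a highest weight $\delta$ of $A$, let $M\subset L$ be the Levi subgroup whose simple roots are the elements of $\Pi_L$ orthogonal to~$\delta$. The $M$-submodule $[\mathfrak l,\fg_\delta]\subset\fg_A$ has the weights
\begin{equation}\label{eq_deleted}
\delta\quad\text{and}\quad\delta-\alpha\ \text{ for }\alpha\in\Delta^+\cap(\Delta_L\setminus\Delta_M),
\end{equation}
all in the block of~$\delta$. Deleting them from $A$ leaves a set $A_\delta$ such that $\fg_{A_\delta}$ is $M$-stable.

\begin{definition}
A \textit{cascade} of $A$ is a sequence consisting of a highest weight $\delta$ of $A$ followed by a cascade of $A_\delta$, the latter taken with respect to~$M$. The only cascade of $\varnothing$ is the empty sequence.
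\end{definition}

We borrow the name from Kostant's cascade of orthogonal roots. The construction is Knop's, and the following criterion is the last fact we quote for~\eqref{eq_main}.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*,start=4]
\item\label{F4}
(\cite[Theorem~3.3 and its proof]{Kn}.) Fix any cascade of~$A$. The $L$-module $\fg_A^*$ is spherical if and only if this cascade is linearly independent, and then the cascade is a basis of the weight lattice of~$\fg_A^*$.
\end{enumerate}

A partition $A=A_1\sqcup\ldots\sqcup A_p$ into unions of blocks is called a \textit{splitting} if every simple factor of $L'$ acts nontrivially on at most one~$\fg_{A_i}$.

\begin{lemma}\label{lem_shuffle}
Given a splitting, the cascades of $A$ are exactly the sequences obtained by interleaving cascades of $A_1,\ldots,A_p$.
\end{lemma}

\begin{proof}
A step with $\delta\in A_i$ deletes only roots of $A_i$. It shrinks only those simple factors of $L'$ that act nontrivially on $\fg_{A_i}$, and these act trivially on the other parts. So the constructions in the different parts do not affect each other.
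\end{proof}

\section{Additive degenerations}\label{sec_add}

\subsection{The construction}\label{ss_construction}

This subsection recasts \cite[\S\,5.5]{Av24}. We call a set $A\subset\Delta^+\setminus\Delta_L$ \textit{$L$-admissible} if
\[
\fh(L,A)=\mathfrak l\oplus\bigoplus_{\alpha\in\Delta^+\setminus(\Delta_L\cup A)}\fg_{-\alpha}
\]
is a subalgebra. The corresponding connected groups $H(L,A)$ are exactly the subgroups $L\ltimes H_u$ with $H_u\subset P_u$. Fix such a group $H=H(L,A)$. We have $\fh^\perp=\fp_u\oplus\fg_A$, and $\fu\simeq\fg_A$ as $L$-modules. Since $T\subset H$, we also have $H=N_G(\fh)^0$. If $H$ is spherical, then \ref{F1}, \ref{F3}, and~\ref{F4} show that
\begin{equation}\label{eq_basis}
\text{every cascade of $A$ is a basis of $\Lambda(H)$, and $|\Sigma(H)|=\rk\Lambda(H)$.}
\end{equation}

Fix a highest weight $\delta$ of $A$, and let $M$ and $A_\delta$ be as in~\S\,\ref{ss_cascades}. Put
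\[
\fh_\infty=\lim_{z\to\infty}\exp(z\ad e_{-\delta})\,\fh,\qquad N=N_G(\fh_\infty)^0.
\]
We call $N$ the \textit{degeneration of $H$ along~$\delta$}.

Let $E$ be the set of weights of $\fh^\perp$. It consists of $A$ and all roots of negative level. Partition $\Delta\setminus\{\pm\delta\}$ into $\delta$-strings, each ordered by increasing level. Define $\pi\colon E\setminus\{\pm\delta\}\to\Delta$ by pushing $E$ to the bottom of each string: the $j$th element of $E$ in a string is sent to the $j$th element of that string.

\begin{proposition}\label{prop_step}
With this notation:
\begin{enumerate}
\item $\pi(A_\delta)$ is an $M$-admissible set of roots of positive level, $N=H(M,\pi(A_\delta))$, and $\dim N=\dim H+1$;
\item $\pi$ maps the blocks and the cascades of $A_\delta$ bijectively to those of $\pi(A_\delta)$;
\item if $H$ is spherical then so is $N$, and $\Lambda(H)=\ZZ\delta\oplus\Lambda(N)$ and $\Sigma(N)\subset\Sigma(H)$.
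\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\mathfrak s\simeq\mathfrak{sl}_2$ be spanned by $e_{\pm\delta}$ and $h=[e_\delta,e_{-\delta}]$. Both $\mathfrak s$ and the spaces $\fg_S$, where $S$ is a string, are simple $\mathfrak s$-modules, and $\fh^\perp$ is the sum of its intersections with them. A simple $\mathfrak s$-module has only one $e_{-\delta}$-stable subspace of each dimension. Therefore $\fh_\infty^\perp$ is spanned by $e_{-\delta}$, $h$, and the vectors $e_{\pi(\beta)}$.

The roots of negative level form the bottom part of each string, so $\pi$ fixes them. If a string contains a root $\alpha$ of level zero that is not its last element, then $\alpha+\delta$ is a weight of $[\mathfrak l,\fg_\delta]$. Hence $\alpha+\delta\in A$ and $\pi(\alpha+\delta)=\alpha$. Thus the roots~\eqref{eq_deleted} other than $\delta$ go to the negative roots in $\Delta_L\setminus\Delta_M$, while the roots of $A_\delta$ keep a positive level. Taking orthogonal complements, we find that $\fh_\infty$ is obtained from the space $\fh(M,\pi(A_\delta))$ by replacing $\mathfrak t$ with $\Ker\delta$. In particular, this space equals $\mathfrak t+\fh_\infty$ and is a subalgebra normalizing~$\fh_\infty$.

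The full normalizer of $\fh_\infty$ in $\fg$ is $T$-stable. It does not contain $e_\delta$, because $e_{-\delta}\in\fh_\infty$ and $h\notin\fh_\infty$. If it contains $e_\alpha$ with $\alpha\ne\pm\delta$, then $e_\alpha\in[\Ker\delta,e_\alpha]\subset\fh_\infty$. So the normalizer is $\mathfrak t+\fh_\infty$.

(b) The group $M'$ fixes $e_{\pm\delta}$ and preserves $\fh^\perp$. Suppose that $\beta,\beta+\alpha\in A_\delta$ with $\alpha\in\Delta_M$. By Schur's lemma, $\ad e_\alpha$ and $\ad e_{-\alpha}$ are isomorphisms between the simple $\mathfrak s$-modules containing $e_\beta$ and $e_{\beta+\alpha}$. So adding $\alpha$ matches the two strings and their intersections with~$E$, whence $\pi(\beta+\alpha)=\pi(\beta)+\alpha$. It follows that on each block of $A_\delta$ the map $\pi$ subtracts a fixed multiple $k\delta$, and so is induced by $(\ad e_{-\delta})^k$. These maps form an $M'$-isomorphism $\fg_{A_\delta}\to\fg_{\pi(A_\delta)}$ taking $\fg_\beta$ to $\fg_{\pi(\beta)}$. Blocks and cascades depend only on the action of $M'$ and the decomposition into root spaces.

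(c) The group $N$ is spherical by (a) and Proposition~\ref{prop_boundary}. Take a cascade $(\delta,\beta_2,\ldots,\beta_r)$ of~$A$. It is a basis of $\Lambda(H)$, and by~(b) the roots $\pi(\beta_j)\in\beta_j+\ZZ\delta$ form a basis of $\Lambda(N)$. This gives the direct sum. Primitive elements of $\Lambda(N)$ are therefore primitive in $\Lambda(H)$, so the factors in Proposition~\ref{prop_boundary} equal~$1$.
\end{proof}

\subsection{Intermediate subgroups}

The admissible subsets of $A$ correspond to the subgroups between $H$ and~$P$. They behave well under degeneration.

\begin{lemma}\label{lem_key}
Let $H$ be spherical and let $I\subset A$ be $L$-admissible. Then $\pi(I\cap A_\delta)$ is $M$-admissible. If $\delta\notin I$, then $I\subset A_\delta$ and $\pi$ fixes $I$ pointwise.
\end{lemma}

\begin{proof}
Suppose first that $\delta\notin I$. As $I$ is a union of blocks, $I\subset A_\delta$. The algebra $\fh(L,I)$ contains $e_{-\delta}$, so its orthogonal complement $\fp_u\oplus\fg_I\subset\fh^\perp$ is stable under $\ad e_{-\delta}$. Hence all roots below an element of $I$ in its string belong to $E$, and $\pi$ fixes that element. Moreover, $\fh(M,I)=\fh(L,I)\cap(\mathfrak m+\mathfrak b^-)$ is a subalgebra.

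Now suppose that $\delta\in I$. We claim that no root $\gamma\in A\setminus I$ satisfies $\gamma+k\delta\in I$ with $k\ge1$. Let $\operatorname{pr}\colon\fg\to\fg_I$ be the $L$-equivariant projection. If such a $\gamma$ existed, the $L$-homomorphism
\[
\mathrm S^k(\fg_I)\otimes\fg_{A\setminus I}\to\fg_I,\qquad x^k\otimes y\mapsto\operatorname{pr}\bigl((\ad x)^ky\bigr),
\]
would be nonzero on $e_\delta^k\otimes e_\gamma$. Its source lies in $\mathrm S^{k+1}(\fg_A)$ and its target in $\mathrm S^1(\fg_A)$. This is impossible, since $\mathrm S(\fg_A)$ is multiplicity free.

Thus in every string the roots of $A\setminus I$ lie above those of~$I$. The map $\pi$ constructed for $H(L,I)$ is therefore a restriction of the one constructed for~$H$. Since $I_\delta=I\cap A_\delta$, it remains to apply Proposition~\ref{prop_step}(a) to $H(L,I)$.
\end{proof}

For $k=1$, this use of multiplicity-freeness appears in \cite[Lemma~4.4]{Av24}.

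\section{Decomposition of the set of spherical roots}\label{sec_chains}

In this section $H=H(L,A)$ is spherical and $A=A_1\sqcup\ldots\sqcup A_p$ is a splitting.

\subsection{The subgroups \texorpdfstring{$H_i$}{Hi}}

A \textit{chain} is a sequence of subgroups $N_t=H(M_t,D_t)$, $0\le t\le s$, such that $N_0=H$ and $N_t$ is the degeneration of $N_{t-1}$ along a highest weight $\delta_t$ of $D_{t-1}$. Tracing a root of $D_t$ back through the injective maps $\pi$, we reach a root of $A$, called its \textit{origin}. Let $\beta_t$ be the origin of~$\delta_t$. Repeated use of Proposition~\ref{prop_step}(b) gives two properties:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item\label{C1} the roots in one block of $D_t$ have their origins in one block of~$A$;
\item\label{C2} passing to origins and prefixing $\beta_1,\ldots,\beta_s$ is a bijection from the cascades of $D_s$ to the cascades of $A$ that begin with $\beta_1,\ldots,\beta_s$.
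\end{enumerate}

\begin{definition}
An \textit{$i$-chain} is a chain in which no $\beta_t$ lies in $A_i$ and every root of $D_s$ has its origin in~$A_i$. Its last term is denoted by~$H_i$.
\end{definition}

To obtain an $i$-chain, one keeps degenerating along arbitrary highest weights with origin outside~$A_i$. The process stops because $|D_t|$ decreases, and the result is an $i$-chain by~\ref{C1}.

\begin{remark}\label{rem_dictionary}
In the notation of~\cite{Av24}, the blocks of $A$ are the weight sets of the modules $\fg(\mu)$ with $\mu\in\Psi$, and the SM-decomposition is the finest splitting. Algorithm~C of that paper follows the $i$th part under the maps $\pi$ and degenerates along specially chosen highest weights outside it until nothing else remains. So every run of that algorithm is an $i$-chain, and Theorem~\ref{thm_main} below contains \cite[Theorem~6.13]{Av24}.
\end{remark}

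\begin{lemma}\label{lem_ichain}
In an $i$-chain, $(\beta_1,\ldots,\beta_s)$ is a cascade of $A\setminus A_i$, and passing to origins is a bijection from the cascades of $D_s$ to those of~$A_i$.
\end{lemma}

\begin{proof}
By~\ref{C2}, some cascade of $A$ consists of $\beta_1,\ldots,\beta_s$ followed by roots of~$A_i$. Lemma~\ref{lem_shuffle} for the splitting $(A\setminus A_i)\sqcup A_i$ gives the first claim. It also shows that the continuations of $\beta_1,\ldots,\beta_s$ to a cascade of $A$ are exactly the cascades of~$A_i$. Now use~\ref{C2} again.
\end{proof}

\subsection{Triangularity}

Number the blocks $\Theta_1,\ldots,\Theta_m$ of $A$ in order of nondecreasing level, and put $I_k=\Theta_1\cup\ldots\cup\Theta_k$.

\begin{lemma}\label{lem_triangular}
In any chain, a root of $D_s$ with origin $\beta\in I_k$ lies in $\beta+\ZZ\{\beta_t\mid\beta_t\in I_k\}$.
\end{lemma}

\begin{proof}
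The space $\fh(L,I_k)$ is the sum of $\fh$ and the $L$-modules $\fg_{-\Theta_j}$ with $j>k$. If $-\alpha$ is a weight of $[\fp_u,\fg_{-\Theta_j}]$, then $\alpha$ has greater level than $\Theta_j$, so $\alpha\notin I_k$. Hence $I_k$ is $L$-admissible.

By Lemma~\ref{lem_key}, the roots with origin in $I_k$ form an admissible set at every stage of the chain. By the same lemma, step $t$ fixes them unless $\beta_t\in I_k$. In the latter case it changes them by multiples of $\delta_t$, and $\delta_t\in\ZZ\{\beta_j\mid j\le t,\ \beta_j\in I_k\}$ by induction on the length of the chain.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm_main}
For each $i=1,\ldots,p$, let $H_i$ be the last term of an arbitrary $i$-chain. Then
\[
\Lambda(H)=\Lambda(H_1)\oplus\ldots\oplus\Lambda(H_p),\qquad
\Sigma(H)=\Sigma(H_1)\sqcup\ldots\sqcup\Sigma(H_p).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop_step}(c) gives $\Lambda(H_i)\subset\Lambda(H)$ and $\Sigma(H_i)\subset\Sigma(H)$. By \eqref{eq_basis} and Lemmas~\ref{lem_shuffle} and~\ref{lem_ichain}, the ranks of the $\Lambda(H_i)$ add up to $\rk\Lambda(H)$.

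Put $\Lambda'=\sum_i\Lambda(H_i)$. We show by induction on $k$ that every root $\beta\in\Theta_k$ occurring in some cascade of $A$ lies in~$\Lambda'$. Choose $i$ with $\Theta_k\subset A_i$ and consider the given $i$-chain. The root $\beta$ occurs in a cascade of $A_i$, so by Lemma~\ref{lem_ichain} it is the origin of a root $\gamma\in\Lambda(H_i)$. By Lemma~\ref{lem_triangular}, $\beta-\gamma$ is an integer combination of roots $\beta_t\in I_k$. These roots occur in a cascade of $A$, and they lie in $I_{k-1}$ because $\beta_t\notin A_i$. By induction they belong to $\Lambda'$, and hence so does~$\beta$.

Thus $\Lambda'=\Lambda(H)$, and the sum is direct by the count of ranks. The subsets $\Sigma(H_i)$ of $\Sigma(H)$ are therefore disjoint. By~\eqref{eq_basis}, their cardinalities add up to $|\Sigma(H)|$.
\end{proof}

\begin{corollary}
The subgroup $H_i$ does not depend on the choice of the $i$-chain.
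\end{corollary}

\begin{proof}
Vary the $i$-chain and keep the other chains fixed. By the theorem, $\Sigma(H_i)$ does not change, and so neither does $\Lambda(H_i)=\Lambda(H)\cap\QQ\Sigma(H_i)$. The lattice $\Gamma=\ZZ\{\delta_1,\ldots,\delta_s\}=\ZZ\{\beta_1,\ldots,\beta_s\}$ does not change either: by Lemma~\ref{lem_ichain} and~\ref{F4}, it is the weight lattice of $\fg_{A\setminus A_i}^*$. Proposition~\ref{prop_step}(c) gives $\Lambda(H)=\Gamma\oplus\Lambda(H_i)$.

The simple roots of $M_s$ are the elements of $\Pi_L$ orthogonal to~$\Gamma$. Highest weights are the first terms of cascades. So, by Lemma~\ref{lem_ichain}, the highest weights of $D_s$ are the projections of those of $A_i$ to $\Lambda(H_i)$ along~$\Gamma$. These data determine $H_i=H(M_s,D_s)$.
\end{proof}

\section{The base algorithm}\label{sec_base}

Let $\mathcal H$ be the class of connected spherical subgroups $H=K\ltimes H_u$ such that $L'\subset K\subset L$ and $H_u\subset P_u$ for some $P\supset B^-$. For $K\ne L$, the degenerations in \cite[\S\,5.4]{Av24} use the connected center $C$ of~$L$; see also \cite[proof of Theorem~5.3.1]{BP14}. In~\cite{Av24} they are selected by means of a structure theory that depends on the classification of spherical modules. We select them instead by the usual toric correspondence between limits and faces of a weight polytope.

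\subsection{The normalizer}

Let $H\in\mathcal H$, and identify $\fu$ with $\fh^\perp\cap\fg_{\Delta^+\setminus\Delta_L}$. By~\ref{F3}, the simple summands of the $K$-module $\fu$ are nontrivial and pairwise nonisomorphic. Let $x_1,\ldots,x_n$ be their highest weight vectors, and let $\Omega_j$ be the set of roots that occur in~$x_j$. Consider the Minkowski sum
\[
\mathcal P=\conv\Omega_1+\ldots+\conv\Omega_n.
\]
Let $\Xi\subset\QQ\mathfrak X(T)$ be the annihilator of $\mathfrak t\cap\mathfrak k$; its complexification is dual to $\mathfrak c/(\mathfrak c\cap\mathfrak k)$. Each $\Omega_j$ lies in a translate of $\Xi$, and hence so does~$\mathcal P$.

\begin{lemma}\label{lem_norm}
The normalizer of $\fh$ in $\fg$ is $\fh+\{c\in\mathfrak c\mid c\text{ is constant on }\mathcal P\}$.
\end{lemma}

\begin{proof}
A spherical subgroup has finitely many orbits in $G/P$ \cite{Br86,Vi}, and so finitely many fixed points. Hence $N_G(H)^0\subset P$. The image of the normalizer in $\fp/\fh\simeq\mathfrak l/\mathfrak k\oplus\fu^*$ consists of $K$-invariants, so the normalizer lies in $\fh+\mathfrak c$. An element $c\in\mathfrak c$ normalizes $\fh$ if and only if it preserves~$\fu$. As $c$ commutes with $K$, this means that every $x_j$ is an eigenvector of $c$, that is, $c$ is constant on every~$\Omega_j$.
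\end{proof}

\subsection{The recursive step}

The hypothesis of the next theorem is the condition $|\Psi|\ge2$ of~\cite{Av24}.

\begin{theorem}
Let $H\in\mathcal H$ satisfy $H=N_G(H)^0$. Suppose that $K\ne L$ or $n\ge2$. Then $\fh$ has two limits along one-parameter subgroups whose connected normalizers $N_1,N_2$ lie in $\mathcal H$ and satisfy
\[
N_j=N_G(N_j)^0,\qquad\dim N_j=\dim H+1,\qquad\QQ\Lambda(N_1)\ne\QQ\Lambda(N_2).
\]
Consequently, up to positive factors, each $\Sigma(N_j)$ omits exactly one element of $\Sigma(H)$, and $\Sigma(H)=\Sigma(N_1)\cup\Sigma(N_2)$.
\end{theorem}

\begin{proof}
The last assertion follows from the others by \ref{F1} and Proposition~\ref{prop_boundary}.

\textit{Case}~1: $K=L$, so that $H=H(L,A)$. Let $N_1,N_2$ be the degenerations along any two distinct highest weights $\delta_1,\delta_2$ of $A$, numbered so that the level of $\delta_1$ is at most that of~$\delta_2$. We apply Proposition~\ref{prop_step}. In the degeneration along $\delta_2$, the highest weight $\pi(\delta_1)$ has positive level and so equals~$\delta_1$. Hence $\delta_1\in\Lambda(N_2)$, whereas $\delta_1\notin\QQ\Lambda(N_1)$.

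\textit{Case}~2: $K\ne L$. By Lemma~\ref{lem_norm}, the affine span of $\mathcal P$ is a translate of $\Xi\ne0$. So $\mathcal P$ has at least two facets. We attach a limit to each facet and show that any two of them will do.

Given a facet $F$, choose $\varrho\colon\CC^\times\to C$ which, as a linear function on $\mathcal P$, is maximal exactly on~$F$. Let $\Omega_j^F\subset\Omega_j$ be the subset where $\varrho$ is maximal, and let $x_j^F$ be the corresponding part of~$x_j$. Then $F=\sum_j\conv\Omega_j^F$.

The limit of $\varrho(z)\fh$ as $z\to\infty$ is the Lie algebra of a group $H_\infty=K\ltimes U$ with $U\subset P_u$. Its module $\fu_\infty=\lim\varrho(z)\fu$ contains the vectors $x_j^F$, which are highest weight vectors for $K$ of the same weights as the~$x_j$. Comparing dimensions gives $\fu_\infty\simeq\fu$ as $K$-modules. So $H_\infty\in\mathcal H$, and its polytope is~$F$. By Lemma~\ref{lem_norm}, its connected normalizer is $N=\varrho(\CC^\times)H_\infty\in\mathcal H$, of dimension $\dim H+1$. The polytope of $N$ is again $F$, so $N=N_G(N)^0$.

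By~\ref{F3}, the space $W=\QQ\Lambda(N)$ contains $\Xi\cap\Ker\varrho$ and every $\Omega_j^F$, and $W+\Xi=\QQ\Lambda(H)$. Since $W$ is a hyperplane by Proposition~\ref{prop_boundary}, we get $W\cap\Xi=\Xi\cap\Ker\varrho$. Therefore $W\cap\Omega_j=\Omega_j^F$ for all $j$, and $W$ determines~$F$.
\end{proof}

\section{An example}\label{sec_ex}

We take the last example of \cite[\S\,7]{Av24}. Let $G=\SL_7$, write $ab$ for the root $\varepsilon_a-\varepsilon_b$, and put $\alpha_a=\varepsilon_a-\varepsilon_{a+1}$. Here $\Pi_L=\{\alpha_1,\alpha_4\}$, and $A$ has the splitting
\[
A_1=\{13,23,17,27\},\qquad A_2=\{47,57\},\qquad A_3=\{67\}.
\]
There are two $1$-chains:
\begin{align*}
A&\xrightarrow{\ 47\ }\{13,23,14,24,67\}\xrightarrow{\ 67\ }\{13,23,14,24\},\\
A&\xrightarrow{\ 67\ }\{13,23,16,26,46,56\}\xrightarrow{\ 46\ }\{13,23,14,24\}.
\end{align*}
Algorithm~C of~\cite{Av24} allows only the first, but both lead to the same $H_1$, with cascade $(13,14,24)$. Degenerating along $17,13,23,67$ gives $H_2$, with root set $\{46,56\}$. Degenerating along $17,13,23,47$ gives $H_3$, with root set $\{67\}$. Theorem~\ref{thm_main} yields
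\[
\Lambda(H)=\ZZ\{\alpha_1,\alpha_2,\alpha_3\}\oplus\ZZ(\alpha_4+\alpha_5)\oplus\ZZ\alpha_6.
\]
This agrees with the partition $\Sigma(H)=\{\alpha_1,\alpha_2,\alpha_3\}\sqcup\{\alpha_4+\alpha_5\}\sqcup\{\alpha_6\}$ found in~\cite{Av24}.

\end{document}
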